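\documentclass[prl,reprint,aps,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Universal Nonlinear Spectral Computing with One Token per Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solitons generated by a train of rectangular pulses, or tokens, can signal the value of a Boolean function of the pulse signs. Four tokens were recently found numerically to realize all 256 functions of three variables under the nonlinear Schr\"odinger equation. Here we prove that $n+1$ tokens realize all $2^{2^n}$ functions of $n$ variables, for every $n\ge3$ and any readout window. This number of tokens is optimal. Widths and amplitudes are fixed once, and the function is selected by the phases alone. Such a compact encoding necessarily requires extreme precision, so we also give an explicit robust construction in which variables are repeated. It reads the sign of any higher-order Ising Hamiltonian with a spectral margin arbitrarily close to the largest possible. In particular, a single soliton evaluates an entire 3-SAT formula, with a number of tokens linear in the number of clauses and with inverse-polynomial tolerances.
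\end{abstract}

\maketitle

\noindent Spatial photonic Ising machines obtain a pairwise energy from the intensity of a Fourier transform~\cite{SPIM}. Terms of higher order need further resources, such as frequency conversion~\cite{Kumar} or repeated encounters with the data~\cite{Stroev}. Repeated encoding also lets a two-mode linear circuit evaluate any finite Fourier series in one variable~\cite{Mauser}. Another resource is Kerr propagation, described by the nonlinear Schr\"odinger equation (NLS), which can serve as a layer of a neuromorphic network~\cite{Marcucci}.

\noindent Recently, Falsi, Coppini and Conti proposed to compute with the nonlinear spectrum of the NLS~\cite{FCC}. They wrote three spins on the signs of three rectangular tokens, added a reference token, and took as output the presence of a soliton eigenvalue in a fixed window. They found numerically amplitudes and phases for each of the 256 truth tables. For larger problems they suggested separate four-token blocks, each with its own readout. What a single block can do beyond three variables was left open. A parameter count is discouraging: $n+1$ tokens have $3n+3$ real parameters, whereas a truth table has $2^n$ entries.

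\noindent Products of $SU(2)$ matrices are known to compute every Boolean function if the variables can be read many times~\cite{Barrington,Ablayev,Cosentino}, and on the real axis the nonlinear Fourier transform is such a product~\cite{Alexis}. These results do not settle the question. A soliton readout depends on all the zeros of a scattering function in an unbounded complex region, and the large pulse area of a long product can create solitons of its own.

\noindent In this Letter, we prove that one token per variable, plus the reference, is universal for every $n\ge3$. The case $n=3$ gives an analytical proof of the result of Ref.~\cite{FCC}, with a single adjustable phase and with token widths of our choosing. We then show how repeating the variables buys a wide margin and explicit tolerances.

\section{Token Inputs and their Soliton Readout}

\noindent We consider $iu_z+u_{xx}+2|u|^2u=0$, with $u(x,0)$ made of $N$ adjacent tokens. Token $j$ has width $\Delta_j$ and constant field $E_j=A_j\omega_j$, with $A_j\geq0$ and $|\omega_j|=1$. The factor $\omega_j$ is a programmed phase factor times either one variable $\sigma_i=\pm1$ or the reference $\sigma_0=1$. Solitons correspond to the zeros $\lambda=\zeta+i\eta$, $\eta>0$, of the Zakharov--Shabat (ZS) scattering function $a(\lambda)$~\cite{ZS}. As in Ref.~\cite{FCC}, the readout is $R(\sigma)=1$ if $a$ has a zero in
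\begin{equation}
\Omega=\{\zeta+i\eta:\ \eta>\eta_{\min},\ |\zeta|<\zeta_\Omega\},
\end{equation}
and $R(\sigma)=0$ otherwise. The constants $\eta_{\min},\zeta_\Omega>0$ are arbitrary. The rescaling $u(x)\to\Lambda u(\Lambda x)$ multiplies all eigenvalues by $\Lambda$.

Put $s=-i\lambda=\eta-i\zeta$, and write the left Jost solution as $e^{-i\lambda x}(p,iq)^T$. The ZS system becomes
\begin{equation}\label{ZS}
p_x=-uq,\qquad q_x=\bar u p-2sq .
\end{equation}
Here $(p,q)=(1,0)$ to the left of the input, and $a=p$ to its right. The transfer matrix of a token~\cite{BO} is
\begin{equation}\label{T}
e^{-s\Delta}\Big[\cos\mu\Delta+\frac{\sin\mu\Delta}{\mu}B\Big],\quad
B=\begin{pmatrix}s&-E\\ \bar E&-s\end{pmatrix},
\end{equation}
with $\mu^2=A^2-s^2$.

Two elementary facts will be used. First, where $|q|=|p|$, Eq.~\eqref{ZS} gives $\partial_x\ln|q/p|\le2|u|-2\re s$. Hence
\begin{equation}\label{disc}
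|q|<|p|\quad\text{as long as }|u|<\re s ,
\end{equation}
and every eigenvalue has $\eta\le\sup|u|$.

Second, call a token of area $A\Delta=\pi/2$ a \emph{threshold token}. For $\re s>0$, the first row of its matrix is a nonzero multiple of $(\Phi(s/A),-\omega)$, where
\begin{equation}\label{Phi}
\begin{split}
\Phi(t)&=t+\sqrt{1-t^2}\,\cot\big(\tfrac\pi2\sqrt{1-t^2}\big)\\
&=t+\sum_{j\ge1}\frac{16j^2}{\pi(4j^2-1)}\,\frac{t^2}{t^2+4j^2-1}.
\end{split}
\end{equation}
Thus $\Phi(t)=t+O(t^2)$, $\Phi'\ge1$ for $t\ge0$, and $\re\Phi(t)\ge\re t$ for $|\im t|\le\re t$.

\subsubsection{Computing with One Token per Variable}

\noindent\textbf{Theorem 1.} \textit{For every $n\ge3$ and every window $\Omega$ there are $n+1$ tokens, one per variable and one reference, with fixed widths and amplitudes and with the following property. Every $f:\{\pm1\}^n\to\{0,1\}$ equals $R$ for some choice of the phases, and this remains true under all sufficiently small errors in the token parameters. Fewer than $n+1$ tokens cannot realize all $f$.}

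The last statement is immediate. The AND function depends on all $n$ variables, so with $n$ tokens there is no reference. Then $\sigma\to-\sigma$ sends $u\to-u$, which leaves $a$ unchanged but changes the AND.

For the construction, rescale so that $\eta_{\min}=1$ and put $m=n-1$. The first $m$ tokens form a wide \emph{core}, whose highest eigenvalues line up just below the lower edge of $\Omega$. The last two form a distant weak \emph{mirror}, which pushes each of these eigenvalues up or down according to its round-trip phase.

\textit{Core.} Tokens $1,\dots,m-1$ carry $\sigma_1,\dots,\sigma_{n-2}$. Token $m$ is the reference, with $\omega_m=1$. The programmed quantities are the phase steps $\alpha_j\in(0,\pi)$ in
\begin{equation}
\chi_j=\omega_{j+1}/\omega_j=\tau_je^{i\alpha_j},\qquad 1\le j<m ,
\end{equation}
where $\tau_j$ is the product of the signs of tokens $j$ and $j+1$. The pattern $\tau\in\{\pm1\}^{m-1}$ is in one-to-one correspondence with $(\sigma_1,\dots,\sigma_{n-2})$.

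Given $M=\diag(M_1,\dots,M_m)>0$ with $M_m=1$, and positive constants $\epsilon,\delta,\beta$, set
\begin{equation}\label{core}
\begin{gathered}
\ell_j=(\pi^2M_j/\epsilon)^{1/3},\qquad A_j^2=1+\pi^2/\ell_j^2,\\
\Delta_j=\ell_j-\delta\beta M_j-o_j ,
\end{gathered}
\end{equation}
where $o_1=o_m=1/2$ and $o_j=0$ otherwise.

\textit{Mirror.} The remaining variables are denoted $\sigma_g$ and $\sigma_r$. Given $K>0$ and $0<\gamma<0.4$, let
\begin{equation}
L=K/(2\epsilon),\qquad d=\delta^{-1}e^{-2L}\cos\gamma .
\end{equation}
Token $m+1$ has width $L$ and field $2i\sigma_g d\tan\gamma$. Token $m+2$ is a threshold token with field $\sigma_r/d$.

As $\epsilon\to0$, the readout is governed by the real symmetric tridiagonal (Jacobi) matrix
\begin{equation}\label{J}
\begin{gathered}
J_{jj}=c_{j-1}+c_j,\qquad J_{j,j+1}=\sqrt{g_j},\qquad c_0=c_m=0,\\
c_j=\frac{1+\chi_j}{2i(1-\chi_j)},\qquad g_j=c_j^2+\frac14=\frac{-\chi_j}{(1-\chi_j)^2}.
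\end{gathered}
\end{equation}
Related reductions are known for trains of well-separated solitons~\cite{Toda}, and the spectrum of two rectangular pulses was studied in Ref.~\cite{Tsoy}.

\medskip
\noindent\textbf{Lemma 1.} \textit{Let $\delta\le1/10$, let $\Pi$ project on site $m$, and define}
\begin{equation}\label{Psi}
\begin{split}
\rho_0(y)&=\delta\,\sigma_r\,e^{-Ky-i\gamma\sigma_g\sigma_r},\\
\Psi(y)&=\det\Big[iJ-(y+\delta\beta)M+\frac{\rho_0}{1-\rho_0}\Pi\Big].
\end{split}
\end{equation}
\textit{If $\Psi$ has a zero with $\re y>0$, then $a$ has a zero in $\Omega$ for all small $\epsilon$. If $\Psi$ has no zero with $\re y\ge0$, then $a$ has no zero in the closure $\bar\Omega$ for all small $\epsilon$.}
\medskip

The proof is in the End Matter. The matrix $\hat J=M^{-1/2}JM^{-1/2}$ has simple real eigenvalues $e_{\tau k}$, $k=1,\dots,m$, which are analytic in $(\alpha,M)$. The squared last components $w_{\tau k}$ of its normalized eigenvectors are positive.

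For $\re y\ge0$ the last term in Eq.~\eqref{Psi} has norm at most $2\delta$. Any zero there is therefore within $O(\delta)$ of some $ie_{\tau k}$. For small $\delta$, the implicit function theorem gives exactly one zero near each $ie_{\tau k}$. Its real part is $\delta\,\Gamma_{\tau k}+O(\delta^2)$, where
\begin{equation}\label{Gamma}
\Gamma_{\tau k}=w_{\tau k}\,\sigma_r\cos(\psi_{\tau k}+\gamma\sigma_g\sigma_r)-\beta,
\quad \psi_{\tau k}=Ke_{\tau k}.
\end{equation}
We say that eigenvalue $k$ \emph{fires} if $\Gamma_{\tau k}>0$. It suffices to arrange that no $\Gamma_{\tau k}$ vanishes, and that some eigenvalue fires exactly when $f(\sigma)=1$.

The truth table will be stored in the phases $\psi_{\tau k}$. That one fast oscillation can store arbitrarily many bits is known from networks with sinusoidal activation~\cite{Sontag}. Here we need the following property of the frequencies, also proved in the End Matter.

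\medskip
\noindent\textbf{Lemma 2.} \textit{For almost every $M$, an integer combination $\sum_{\tau,k}n_{\tau k}e_{\tau k}$ can be constant in $\alpha$ only if, for each $\tau$, the coefficient $n_{\tau k}$ is independent of $k$.}
\medskip

\noindent\textit{Proof of Theorem 1.} We make the choices in four steps.

(i) \emph{Weights.} The exception in Lemma 2 comes from the traces of $\hat J$. For $m\ge3$ we remove it by silencing one eigenvalue for each $\tau$. Take $\alpha^0=(\pi/2,\dots,\pi/2)$ and let $M_1\to0$. The measure with atoms $w_{\tau k}$ at $e_{\tau k}$ has Stieltjes transform $[(J-eM)^{-1}]_{mm}$. At $M_1=0$ we can eliminate the first site, because $J_{11}=\pm1/2$. This leaves the transform of a Jacobi matrix on $m-1$ sites, a probability measure with $m-1$ atoms.

Since $\operatorname{tr}\hat J$ diverges, one eigenvalue escapes to infinity. Its weight tends to zero, while the other weights have positive limits. We can thus fix $M$ as in Lemma 2, and $\beta>0$, so that for every $\tau$ one weight is below $\beta$ and all the others are above. The first eigenvalue never fires. We call the others \emph{active}.

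For $m=2$ we take any $M$ as in Lemma 2 and $\beta$ below all the weights, so that both eigenvalues are active. The two traces are proportional to $\cot(\alpha_1/2)$ and $\tan(\alpha_1/2)$, and no nonzero combination of them is constant.

In both cases, each $\tau$ has at least two active eigenvalues, and no nonzero integer combination of active eigenvalues is constant in $\alpha$.

(ii) \emph{Target phases.} For an active eigenvalue put $\theta=\arccos(\beta/w)$, evaluated at $\alpha^0$. Fix $\gamma<0.4$ smaller than $\arcsin\beta$ and than every such $\theta$. Then $\theta+\gamma<\pi/2$, and Eq.~\eqref{Gamma} gives
\begin{center}
\begin{tabular}{c|l}
$\psi$ & fires exactly when\\ \hline
$\pi/2$ & never\\
$0$ & $\sigma_r=1$\\
$-\theta$ & $\sigma_r=1$ and $\sigma_g\sigma_r=1$\\
$\theta$ & $\sigma_r=1$ and $\sigma_g\sigma_r=-1$
\end{tabular}
\end{center}
Adding $\pi$ to $\psi$ replaces the condition $\sigma_r=1$ by $\sigma_r=-1$. For each $\tau$, one active eigenvalue can therefore reproduce the two values of $f$ with $\sigma_r=1$, and a second one the two values with $\sigma_r=-1$. The remaining active eigenvalues are assigned $\psi=\pi/2$.

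All the inequalities are strict. They persist for $\alpha$ in a small ball $\mathcal B$ around $\alpha^0$, and for phases in an open set $\mathcal O_f$ of the torus of active phases.

(iii) \emph{Reaching the targets.} Let $F(\alpha)$ be a nonzero integer combination of active eigenvalues. It is analytic and nonconstant, so $\nabla F\neq0$ almost everywhere. The values of $F$ on $\mathcal B$ therefore have a density, and the Riemann--Lebesgue lemma gives
\begin{equation}
\int_{\mathcal B}e^{iKF(\alpha)}\,d\alpha\to0\qquad(K\to\infty).
\end{equation}
By Weyl's criterion~\cite{Weyl}, for $\alpha$ uniform in $\mathcal B$ the vector of active phases tends in distribution to the uniform measure on the torus. There are finitely many $f$. Hence one large $K$ serves for all of them: each $\mathcal O_f$ is reached by some $\alpha(f)\in\mathcal B$.

(iv) \emph{Small parameters.} Choose $\delta$ so small that every $\Gamma_{\tau k}$ gives the sign of the real part of the corresponding zero, for all $f$ and $\sigma$. Then choose $\epsilon$ so small that Lemma 1 applies in all these cases. This gives $R=f$, with widths and amplitudes that do not depend on $f$.

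A zero in the open set $\Omega$ survives small errors by Hurwitz's theorem. So does the absence of zeros in $\bar\Omega$, since by Eq.~\eqref{disc} only a compact part of $\bar\Omega$ matters. \hfill$\square$

\subsubsection{Computing with a Wide Margin}

\noindent Theorem 1 is an existence result. Its widths span many orders of magnitude, its eigenvalues lie very close to the edge of $\Omega$, and we give no estimate of its tolerance. High precision is in fact unavoidable, by Shannon's counting argument~\cite{Shannon}. If each token parameter is specified by $b$ bits, then $N$ tokens give at most $[(n+1)2^{3b}]^N$ truth tables. Universality thus requires
\begin{equation}\label{count}
N\,[\,3b+\log_2(n+1)\,]\ge2^n .
\end{equation}
With $N=n+1$, the number of bits must be exponential in $n$.

We now let several tokens carry the same variable. Consider a real Hamiltonian with $r$ terms, each of order at most $k$:
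\begin{equation}
H(\sigma)=\sum_SC_S\,\sigma_S,\quad \sigma_S=\prod_{i\in S}\sigma_i,\quad W=\sum_S|C_S| .
\end{equation}

\noindent\textbf{Theorem 2.} \textit{Let $|H(\sigma)|\ge1$ for all $\sigma$, and let $0<\varepsilon<1$. There is an explicit input with $N\le(16k+1)r+1$ tokens whose spectrum in the strip $|\zeta|\le2\zeta_\Omega$, $\eta>0$ is as follows. If $H(\sigma)<0$, there is no eigenvalue. If $H(\sigma)>0$, there is exactly one, and it has $|\zeta|\le\varepsilon\zeta_\Omega$ and $\eta\ge\eta_{\min}+\zeta_\Omega$. Amplitudes and inverse widths are $O(NW^2/\varepsilon)$. Errors in the phases, and relative errors in the amplitudes and widths, are tolerated up to $c\varepsilon/(NW)$. The constants depend only on $\Omega$.}
\medskip

The spectral margin of Ref.~\cite{FCC}, the distance from the eigenvalues to the boundary of $\Omega$, is thus at least $(1-\varepsilon)\zeta_\Omega$. No eigenvalue inside $\Omega$ can have a margin above $\zeta_\Omega$.

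\medskip
\noindent\textit{Proof.} At $s=0$, a token of area $\arctan|t|$ and phase $\arg t$ has the matrix
\begin{equation}
U(t)=\frac1{\sqrt{1+|t|^2}}\begin{pmatrix}1&-t\\ \bar t&1\end{pmatrix}.
\end{equation}
For $G\in SU(2)$ define the tilt $\vartheta(G)=\arcsin|G_{21}|$. It is subadditive, and it is unchanged by inversion and by diagonal factors. The End Matter gives eight tokens whose product is
\begin{equation}
Z(\sigma_i)=\diag(e^{-i\sigma_i\pi/4},e^{i\sigma_i\pi/4}),
\end{equation}
and whose tilt stays below $0.572$ at every intermediate point.

We have $Z(\sigma_i)^{-1}=Z(-\sigma_i)$ and $Z(\sigma_i)^{-1}U(t)Z(\sigma_i)=U(i\sigma_it)$. With $Z_S=\prod_{i\in S}Z(\sigma_i)$ and $\theta_S=C_S/(10W)$, it follows that
\begin{equation}\label{gadget}
Z_S^{-1}\,U(i^{-|S|}\tan\theta_S)\,Z_S=U(\sigma_S\tan\theta_S).
\end{equation}
This is the parity construction of quantum circuit synthesis~\cite{Mottonen,Welch}, implemented with small tilts. Concatenating the words~\eqref{gadget} gives a \emph{logic block}, whose matrix at $s=0$ is
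\begin{equation}
U(\tan\theta),\qquad \theta=H(\sigma)/(10W).
\end{equation}
Let $G(x)$ be the $s=0$ matrix from the left end to the point $x$. Since $\sum_S|\theta_S|=0.1$, we have $\vartheta(G(x))\le0.672$ throughout the block.

Give these tokens equal widths, with total width $h$, and append a reference threshold token of field $1$. The eigenvalue condition is
\begin{equation}\label{cond}
\Phi(s)=q/p ,
\end{equation}
with $q/p$ taken at the exit of the logic block. The bound on the tilt has two consequences (see End Matter):
\begin{align}
|q/p|&<5/4&&\text{for }|\im s|\le\tfrac15\re s,\label{cone}\\
q/p&=\tan\theta+O(h)&&\text{for }|s|\le3,\ \re s\ge0.\label{near}
\end{align}
Both hold with absolute constants, however long the word is.

Fix $y_0\in(0,2/5]$ such that $\re\Phi'\ge1/2$ on the rectangle $0\le\re s\le2$, $|\im s|\le y_0$. We solve Eq.~\eqref{cond} in the half-strip $\re s>0$, $|\im s|\le y_0$. For $\re s\ge2$ there is no solution, by Eq.~\eqref{cone} and $\re\Phi\ge2$.

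In the rectangle, $|\im\Phi|\ge|\im s|/2$. By Eq.~\eqref{near}, any solution then has $\im s=O(h)$ and $\Phi(\re s)=\tan\theta+O(h)$. Let $h$ be at most a small constant times $1/W$. If $H\le-1$ there is no solution, because $\Phi\ge0$ on the positive axis. If $H\ge1$, every solution is within $O(h)$ of $s_*=\Phi^{-1}(\tan\theta)$, and $s_*$ is at least a constant times $1/W$. Since $|\Phi(s)-\Phi(s_*)|\ge|s-s_*|/2$, Rouch\'e's theorem gives exactly one solution.

Now rescale by $\Lambda=CW$ with $C$ large, and take $h=c\varepsilon/W$ with $c$ small. The half-strip then covers $|\zeta|\le2\zeta_\Omega$, and the eigenvalue
\begin{equation}
\lambda=i\Lambda\Big[\Phi^{-1}\Big(\tan\frac{H(\sigma)}{10W}\Big)+O(h)\Big]
\end{equation}
has the stated position.

Finally, errors of size $h/N$ change each $G(x)$ by $O(h)$. The tilt stays below $0.68$, so Eqs.~\eqref{cone} and~\eqref{near} still hold. Amplitude and phase errors of the last token are removed by a rescaling and a global phase. An error in its width $\Delta$ replaces $\Phi$ by $s+\mu\cot\mu\Delta$. This is an $O(h)$ change on the rectangle. For $\re s\ge2$ the real part remains at least $2$, by the partial fractions of the cotangent. \hfill$\square$
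\medskip

For a 3-SAT formula with $n_c$ clauses, take $H=1-2n_v$, where $n_v(\sigma)$ counts the violated clauses. Then $r\le7n_c+1$ and $W\le2n_c+1$. One soliton reports whether $\sigma$ satisfies the whole formula, with $O(n_c)$ tokens and a tolerance of order $\varepsilon/n_c^2$. This evaluates an assignment and does not search for one.

For an arbitrary $f$, take $H=2f-1$, for which $W\le2^{n/2}$ by Parseval's identity. Order the sets $S$ by a cyclic Gray code~\cite{Mottonen,Welch}, so that consecutive factors $Z_{S'}Z_S^{-1}$ reduce to a single $Z$. Then $N\le9\cdot2^n+1$, and for fixed $\varepsilon$ it suffices to take $b=O(n)$. This is within a factor $O(n)$ of the bound~\eqref{count}.

\section{Conclusion}

\noindent In conclusion, the universality of four tokens found in Ref.~\cite{FCC} is one case of a general law. For every $n\ge3$, exactly $n+1$ tokens are needed to realize all Boolean functions of $n$ variables, and $n-2$ phases are enough to select among them. Precision is the unavoidable price. When variables are repeated, arbitrary higher-order couplings can be read by a single soliton, at a cost polynomial in the number, order and size of the terms.

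Both theorems concern the spectral readout of the ideal NLS. They allow further solitons outside the window, and they do not estimate the propagation distance needed to separate these from the signal. It remains open whether $n+1$ tokens can reach the margin of Theorem 2, and whether equal widths suffice for all $n$.

\section{End Matter}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsubsection*{Tridiagonal limit of the scattering function}

\noindent We prove Lemma 1. Throughout, $s$ lies in the closed window $\re s\ge1$, $|\im s|\le\zeta_\Omega$. Limits refer to $\epsilon\to0$, with all other parameters fixed.

\textit{The mirror.} Let $E$ be the field of token $m+1$, and put $\kappa=\sqrt{s^2-|E|^2}=s+O(d^2)$. Up to a nonzero factor, the matrix of this token is $V\diag(1,e^{-2\kappa L})V^{-1}$, with
\begin{equation*}
V=\begin{pmatrix}1&v_+\\ v_-&1\end{pmatrix},\quad
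v_+=\frac{E}{s+\kappa},\quad v_-=\frac{\bar E}{s+\kappa}.
\end{equation*}
Multiply it on the left by the row $(\Phi(sd),-\sigma_r)$ of the last token. The result is that $a=0$ is equivalent to
\begin{equation}\label{eig}
p-\rho(s)\,q=0
\end{equation}
at the exit of the core, where
\begin{equation*}
\rho=\frac{\rho_1+v_+}{1+v_-\rho_1},\qquad
\rho_1=\frac{\sigma_r-v_+\Phi(sd)}{\Phi(sd)-\sigma_rv_-}\,e^{-2\kappa L}.
\end{equation*}
If $\re s\ge\zeta_\Omega$, then $\re\Phi(sd)\ge d$ by Eq.~\eqref{Phi}. Otherwise $s$ is bounded and $\Phi(sd)=sd+O(d^2)$. In both cases $|\Phi(sd)|\ge(1-o(1))d$.

Also $|v_\pm|\le(1+o(1))\,d\tan\gamma$, with $\tan\gamma<0.43$, and $Ld^2\to0$. The denominators therefore do not vanish, and
\begin{equation}\label{rho}
|\rho|\le3\delta<1
\end{equation}
in the whole closed window.

For $s=1+\epsilon y$ with $y$ bounded, the denominator of $\rho_1$ is $d\,(1+i\sigma_g\sigma_r\tan\gamma+o(1))$. Moreover $e^{-2\kappa L}=e^{-2L-Ky}(1+o(1))$. Hence $\rho\to\rho_0(y)$, uniformly for bounded $y$.

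\textit{The core near $s=1$.} By Eq.~\eqref{T}, token $j\le m$ acts as a multiple of $1+X_jB_j$, with $X_j=\mu_j^{-1}\tan\mu_j\Delta_j$. For $s=1+\epsilon y$, Eq.~\eqref{core} gives
\begin{equation*}
\mu_j=\frac\pi{\ell_j}\Big[1-\frac{M_jy}{\ell_j}+O(\ell_j^{-2})\Big].
\end{equation*}
Therefore, uniformly for bounded $y$,
\begin{equation*}
X_j\to-M_jY-o_j,\qquad
B_j\to\begin{pmatrix}1\\ \bar\omega_j\end{pmatrix}\begin{pmatrix}1&-\omega_j\end{pmatrix},
\end{equation*}
where $Y=y+\delta\beta$.

In this limit, token $j$ conserves $l_j=p-\omega_jq$ and adds $X_j$ to $p/l_j$. Initially $p=l_1=1$. Write $p/l_j=\frac12+\xi_j$ at the exit of token $j$, and put $D_j=\xi_j+ic_j$ for $j<m$. Since $(1-\chi_j)^{-1}=\frac12+ic_j$, at the next junction we have
\begin{align*}
l_{j+1}&=(1-\chi_j)p+\chi_jl_j=(1-\chi_j)D_jl_j,\\
p/l_{j+1}&=\tfrac12+ic_j+g_j/D_j .
\end{align*}
At the exit of the core, $p-\rho_0q=(1-\rho_0)D_ml_m$, with $D_m=\frac12+\xi_m+\rho_0/(1-\rho_0)$. The offsets $o_1$ and $o_m$ cancel the two boundary terms $1/2$. What remains is
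\begin{equation*}
D_j=-M_jY+i(c_{j-1}+c_j)+\frac{g_{j-1}}{D_{j-1}},
\end{equation*}
without the last term for $j=1$, and with $\rho_0/(1-\rho_0)$ added for $j=m$. These are the pivots of the matrix in Eq.~\eqref{Psi}. The normalized left side of Eq.~\eqref{eig} thus converges, uniformly for bounded $y$, to
\begin{equation}\label{limit}
(1-\rho_0)\prod_{j<m}(1-\chi_j)\;\Psi(y).
\end{equation}
Hurwitz's theorem gives the first claim of the lemma.

\textit{The rest of the window.} For the second claim, suppose that $a$ has a zero $s$ in the closed window along a sequence $\epsilon\to0$. We show that $y=(s-1)/\epsilon$ is bounded along a subsequence. By Eq.~\eqref{limit}, $\Psi$ then has a zero with $\re y\ge0$, contrary to the hypothesis.

Equations~\eqref{disc} and~\eqref{rho} exclude $\re s\ge2$. Passing to a subsequence, we may assume that $s\to s_\infty$, that $\rho\to\rho_\infty$, and that each $X_j$ converges or tends to infinity. Put $\kappa_\infty=\sqrt{s_\infty^2-1}$, with $\re\kappa_\infty\geq0$, and $\phi=1/(s_\infty+\kappa_\infty)$, so that $|\phi|\le1$.

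If $s_\infty\ne1$, then $\re\kappa_\infty>0$ and $1/X_j\to\kappa_\infty$ for all $j$. The same limit holds if $s_\infty=1$ and all $X_j\to\infty$. In these two cases the normalized token matrices tend to
\begin{equation*}
\phi\,(\kappa_\infty+B_j)=\begin{pmatrix}1\\ \bar\omega_j\phi\end{pmatrix}\begin{pmatrix}1&-\omega_j\phi\end{pmatrix}.
\end{equation*}
The left side of Eq.~\eqref{eig} then tends to
\begin{equation*}
(1-\rho_\infty\phi)\prod_{j<m}(1-\chi_j\phi^2).
\end{equation*}
This is nonzero, because either $|\phi|<1$, or $\phi=1$ and $\chi_j\ne1$. Both cases are therefore impossible.

Hence $s\to1$ and some $X_j$ is bounded. Then $\mu_j\to0$ and $\tan\mu_j\Delta_j=O(\mu_j)$. For a suitable sign of $\mu_j$, this gives $\mu_j(\Delta_j+O(1))=\nu\pi$ with an integer $\nu\ge0$. The value $\nu=0$ would imply $X_j\sim\Delta_j\to\infty$. For $\nu\ge1$ we obtain
\begin{equation*}
s^2-1=\frac{\pi^2}{\ell_j^2}\Big[1-\nu^2\big(1+O(\ell_j^{-1})\big)\Big].
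\end{equation*}
If $\nu\ge2$, then $\re s<1$, which is outside the window. So $\nu=1$, and $s-1=O(\ell_j^{-3})=O(\epsilon)$. \hfill$\square$

\subsubsection*{Independence of the core eigenvalues}

\noindent We prove Lemma 2. Fix the integers $n_{\tau k}$, and suppose that $F=\sum n_{\tau k}e_{\tau k}$ is constant in $\alpha$ for \emph{every} $M$. By homogeneity we may drop the normalization $M_m=1$. It is enough to show that $n_{\tau k}$ is independent of $k$. Indeed, every other integer array is then exceptional only on a proper analytic set of $M$, and there are countably many arrays.

The $e_{\tau k}$ are the roots of $\det(e-M^{-1}J)$, whose coefficients are rational in $M$ and in $\chi_j=\tau_jv_j$, with $v_j=e^{i\alpha_j}$. The complex points $(v,M)$ at which all these polynomials have finite coefficients and simple roots form the complement of a hypersurface, which is connected. We can therefore continue the identities $\partial F/\partial v_j=0$ to a neighborhood of $v=0$, with generic $M$. The continuation can only permute the roots belonging to each $\tau$, which does not affect the claim.

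At $\chi=0$ we have $c_j=-i/2$ and $g_j=0$. The matrix $M^{-1}J$ becomes $\mathcal D=\diag(d_k)$, with $d_k=-i/M_k$ in the bulk and $d_k=-i/(2M_k)$ at the two ends. Nearby, the roots are power series $d_k+\sum_\nu e_{k\nu}\chi^\nu$, the same for all $\tau$. For each multi-index $\nu\ne0$, the coefficient of $v^\nu$ in $F$ must vanish:
\begin{equation}\label{rel}
\sum_k\hat n_k(\nu)\,e_{k\nu}=0,\qquad
\hat n_k(\nu)=\sum_\tau\tau^\nu n_{\tau k}.
\end{equation}
The $e_{k\nu}$ are rational in the $d_l$, so this holds identically in the $d_l$.

Take $\nu\in\{1,2\}^{m-1}$, and put $\nu_0=\nu_m=0$ and $|\nu|=\sum_j\nu_j$. By the argument principle, $e_{k\nu}$ is the residue at $e=d_k$ of the coefficient of $\chi^\nu$ in
\begin{equation*}
\sum_{r\ge1}\frac1r\operatorname{tr}\big[(e-\mathcal D)^{-1}(M^{-1}J-\mathcal D)\big]^r .
\end{equation*}
This is a sum over closed walks on the chain, with one denominator per step. A step that stays on a site costs at least one power of $\chi$. Two crossings of bond $j$ give the factor $g_j/(M_jM_{j+1})$, with $g_j=-\chi_j+O(\chi_j^2)$.

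A contributing walk thus has at most $2|\nu|$ steps. Equality holds exactly for the walks that never stay and that cross each bond $j$ a total of $2\nu_j$ times. Such walks exist, and they all contribute the same nonzero multiple of
\begin{equation*}
Q(e;d)=\prod_{l=1}^m(e-d_l)^{-\nu_{l-1}-\nu_l}.
\end{equation*}
Put $d_l=-i+t\,d_l'$ and let $t\to0$. The leading order of Eq.~\eqref{rel}, namely $t^{1-2|\nu|}$, gives
\begin{equation*}
\sum_k\hat n_k(\nu)\operatorname*{Res}_{e=d'_k}Q(e;d')=0
\end{equation*}
for all distinct $d'_l$.

Now let $d_k'\to d_{k+1}'$. Every $d'_l$ is a pole of $Q$, so the residues at these two points diverge. Their sum is a contour integral and stays bounded, as do the other residues. Hence $\hat n_k(\nu)=\hat n_{k+1}(\nu)$.

As $\nu$ ranges over $\{1,2\}^{m-1}$, the functions $\tau^\nu$ range over all characters of $\{\pm1\}^{m-1}$. Fourier inversion gives $n_{\tau k}=n_{\tau,k+1}$ for every $\tau$. \hfill$\square$

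\subsubsection*{Small-tilt words and the bound in a cone}

\noindent Let $P=\tan(\pi/16)$ and $t_\pm^2=P(1\pm P)/(1\mp P)$, with $t_\pm>0$. Then
\begin{equation*}
t_+t_-=P,\qquad t_+-t_-=P(t_++t_-).
\end{equation*}
We claim that, for $\sigma=\pm1$,
\begin{equation}\label{loop}
\begin{split}
U(-i\sigma t_-)\,&U(-t_+)\,U(i\sigma t_+)\,U(t_-)\\
&=\diag(e^{-i\sigma\pi/8},e^{i\sigma\pi/8}).
\end{split}
\end{equation}
For $\sigma=1$, omitting the positive normalizations, the $21$ entry is
\begin{equation*}
(1+i)\,[\,t_--t_++P(t_++t_-)\,]=0 .
\end{equation*}
The $11$ entry is
\begin{equation*}
(1+2P-P^2)\Big(1-\frac{2iP}{1-P^2}\Big),
\end{equation*}
whose argument is $-\pi/8$. The case $\sigma=-1$ is the complex conjugate. Two copies of the word~\eqref{loop} give $Z(\sigma)$.

Within the first token $\tan\vartheta\le t_-$. Within the second,
\begin{equation*}
\tan^2\vartheta=\frac{t_-^2+t^2}{1+t_-^2t^2},\qquad 0\le t\le t_+ .
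\end{equation*}
This increases with $t$, up to $2P/(1-P^2)=\tan(\pi/8)$. In the last two tokens the partial product is the inverse of the remaining factors times a diagonal matrix, and the same formulas apply. Thus $\vartheta\le\arctan\sqrt{\tan(\pi/8)}<0.572$.

To prove Eqs.~\eqref{cone} and~\eqref{near}, we use the gauge that relates the NLS to the Heisenberg ferromagnet~\cite{ZT}. Set $(p,q)^T=G(x)\,\mathbf g$ and $\mathbf v=G^\dagger(0,1)^T$. Then $|\mathbf v|=1$ and $|v_1|=\sin\vartheta$, and Eq.~\eqref{ZS} becomes
\begin{equation}\label{gauge}
\mathbf g_x=-2s\,\mathbf v\mathbf v^\dagger\mathbf g .
\end{equation}
The ratio $t=g_2/g_1$ starts from $0$ and obeys $t_x=-2s(\bar v_1+\bar v_2t)(v_2-v_1t)$. On the circle $|t|=1$,
\begin{equation*}
\begin{split}
\re(\bar t\,t_x)&=-2\re\big\{s\,[\cos2\vartheta+2i\im(\bar v_1v_2\bar t)]\big\}\\
&\le-2\,(\re s\,\cos2\vartheta-|\im s|\sin2\vartheta).
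\end{split}
\end{equation*}
For $\vartheta\le0.68$ we have $\tan2\vartheta<5$. The right side is then negative when $\re s>0$ and $|\im s|\le\frac15\re s$, so $|t|<1$ throughout the block. At its exit,
\begin{equation*}
\Big|\frac qp\Big|=\Big|\frac{\tan\theta+t}{1-t\tan\theta}\Big|
\le\frac{1+\tan0.1}{1-\tan0.1}<\frac54 ,
\end{equation*}
which is Eq.~\eqref{cone}.

For $\re s\ge0$, Eq.~\eqref{gauge} does not increase $|\mathbf g|$. Over the width $h$, the vector $\mathbf g$ therefore moves by at most $2|s|h$ from $(1,0)^T$. This gives Eq.~\eqref{near}.

\end{document}
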